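\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{dfn}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{exm}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}

\title{Sharp bounds for the discriminant of a Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawon's formula, as extended by Lehn and Ehrhard, expresses a weighted degree of the discriminant locus $\Delta$ of a Lagrangian fibration $X\to\PP^n$ through a characteristic number of $X$. We prove that this degree is at most $6(n+3)$ if the fibres are principally polarized, and at most $6(n+1)$ if they are not. Both bounds are attained for every $n\geq 2$, and nothing is assumed about singular fibres, sections, or Betti numbers. The unweighted degree is always at most $24(2n+3)/5$. It is at most $6(n+3)$ if $n\leq 3$, if the polarization has type $(1,\ldots,1,d)$, or if $\Delta$ is irreducible.
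\end{abstract}

\section{Introduction}

The singular fibres of a Lagrangian fibration $f:X\to\PP^n$ on an irreducible holomorphic symplectic manifold lie over a hypersurface $\Delta=\bigcup\Delta_i$. The smooth fibres carry a primitive polarization of some type $(d_1,\ldots,d_n)$, and we put $d=d_1\cdots d_n$. Sawon~\cite{sawon} computed the degree of $\Delta$ when the general singular fibres are certain semi-stable degenerations, which he called good. Lehn~\cite{lehn} and Ehrhard~\cite{ehrhard} allowed other fibres by giving the components of $\Delta$ rational weights $w_i$. The formula then reads
$$\deg_w\Delta:=\sum_iw_i\deg\Delta_i=24\left(\frac{n!\sqrt{\hat A}[X]}{d}\right)^{\frac1n}.$$
For a K3 surface this number is $24$. In higher dimensions the formula leaves open how large it can be. Our main result (Theorem~\ref{main}) is that every Lagrangian fibration satisfies
$$\deg_w\Delta\leq\begin{cases}6(n+3)&\text{if }d=1,\\ 6(n+1)&\text{if }d>1.\end{cases}$$
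Equality holds for the Beauville-Mukai system and for Debarre's fibration on the generalized Kummer variety, respectively. Since a weight might be smaller than one, the degree of the reduced hypersurface $\Delta$ needs a further argument. In Theorem~\ref{reduced} we show that $\deg\Delta\leq 24(2n+3)/5$ always, and that $\deg\Delta\leq 6(n+3)$ for a class of polarization types which includes all types when $n\leq 3$. We have not proved the last inequality for all types when $n\geq 4$.

The closest earlier bounds are the following. Jiang~\cite{jiang} proved that $\sqrt{\hat A}[X]<1$ for $n\geq 2$, whence $\deg_w\Delta<24(n!/d)^{1/n}$. For fixed $d$ this grows like $8.83n$, although it beats our bound once $d>n!\,4^n/(n+1)^n$. Fu, Wang, and Zheng bound the unweighted degree, with non-semi-stable components counted twice, when $X$ is projective of Picard number two. They obtain $12n+11$ for $n\geq 5$~\cite{fwz1}, and $36$ for very general six-folds with $b_2=23$~\cite{fwz2}. Their proofs use divisors on moduli spaces of abelian varieties and of curves.

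We work instead with theta divisors on the total space. These need not exist on $X$, but they exist on a covering, and the Beauville-Bogomolov form still makes sense there. The square of a theta divisor can be computed from the degenerations in codimension one, and it can be bounded from below by moving the divisor. Several ingredients are borrowed. The positivity of the form on distinct prime divisors is familiar from Boucksom's work~\cite{boucksom}. Our local terms are relatives of the tropical moments of de Jong and Shokrieh~\cite{djs}. The two changes of lattice in Section 7, averaging over principally polarized quotients and Zarhin's trick, were applied to discriminants in~\cite{fwz2} and~\cite{fwz1}.

\section{Singular fibres in codimension one}

Throughout, $X$ is an irreducible holomorphic symplectic manifold of dimension $2n$ with symplectic form $\sigma$, and $f:X\to\PP^n$ is surjective with connected fibres. Every component of every fibre is Lagrangian, and the smooth fibres are abelian varieties~\cite{mat99,mat00}. Let $L$ be the pullback of a hyperplane and let $U=\PP^n\setminus\Delta$. For a smooth fibre $F$ put $\Lambda=\mathrm{H}_1(F,\Z)$ and $V=\Lambda\otimes\Q$. The monodromy invariant part of $\mathrm{H}^2(F,\Q)$ is the image of $\mathrm{H}^2(X,\Q)$, which has rank one~\cite{mat16}. Its positive primitive integral generator is the polarization $\omega$, an alternating form on $\Lambda$ with Pfaffian $d$.

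We may assume that $X$ is projective. Indeed, the degenerate twistor deformations~\cite{verbitsky}, with periods $[\sigma]+cL$, leave the underlying map $f$ and its fibres unchanged, and they are K{\"a}hler for small $c$. A rational class close to a K{\"a}hler class becomes of type $(1,1)$ for some small $c$, and that deformation is projective~\cite{huybrechts}. Fix an ample divisor $Y$, with $Y|_F=a\omega$.

We need two facts about the fibre over a general point of $\Delta_i$. First, each of its components has a smooth normalization of Albanese dimension at least $n-1$ (Hwang and Oguiso~\cite[Theorem 1.3]{ho}). Second, it is not a multiple fibre (Kim, Oguiso, and Shinder~\cite{kos}; Kamenova and Verbitsky~\cite{kv}). By the classification in~\cite[Theorem 1.4]{ho} it therefore has a component of multiplicity one, so $f$ has local sections there.

Let $\ell\subset\PP^n$ be a general line. Then $f$ is transverse to $\ell$, and $Z=f^{-1}(\ell)$ is smooth with $K_Z=(n-1)L$. Let $y$ be a coordinate on $\ell$ centred at a point of $\Delta_i$, and let $T$ be the monodromy around this point.

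\begin{lem}
\label{plane}
We have $T\neq 1$, and there is a non-degenerate plane $\Pi\subset V$ such that $T$ is the identity on $\Pi^{\perp}$.
\end{lem}

\begin{prf}
The smooth locus of $Z\to\ell$ is a weak N{\'e}ron model. As $K_Z$ is trivial near the fibre, an invariant volume form has the same order along all of its components, so it is open in the N{\'e}ron model~\cite[\S4.3]{blr}. The special fibre of the N{\'e}ron model therefore has an abelian part of dimension at least $n-1$. Hence $\omega$ has rank at least $2n-2$ on $V^T$~\cite{sga7}, which gives $\Pi$. If $T=1$ the N{\'e}ron model is an abelian scheme. Having no rational curves, it receives a birational morphism from $Z$ near this fibre. This morphism is crepant, hence an isomorphism, and the fibre would be smooth.
\end{prf}

As $T$ is quasi-unipotent, its semisimple part has order $N\in\{1,2,3,4,6\}$, and
\begin{equation}
\label{transvection}
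T^Nx=x\pm Nt\,\omega(x,v)v
\end{equation}
for a rational number $t\geq 0$ and a primitive $v\in\Lambda$. If $t>0$ then $N\leq 2$, and we define $r>0$ by $\omega(\Lambda,v)=r\Z$.

After the base change $y=s^N$ the family has a canonical {\em semi-stable model} with smooth total space. If $t=0$ this is an abelian scheme. If $t>0$ it is given by Mumford's construction~\cite{mumford72}, applied to the fan with rays $(x,1)$, $x\in\Z$. Its central fibre is then a cycle of $Ntr$ $\PP^1$-bundles over an abelian variety $A'$ with lattice $(\Lambda\cap v^{\perp})/\Z v$, on which $\omega$ has Pfaffian $d/r$. In both cases the smooth locus of the family is the N{\'e}ron model, and it acts on the whole space.

A local one-form on $\PP^n$ corresponds under $\sigma$ to a vector field tangent to the fibres of $f$. Evaluating along a local section shows that this is a regular section of the Lie algebra of the N{\'e}ron model. Such vector fields therefore extend to the semi-stable model, and also to the semi-stable model of any isogenous family after any further base change.

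Suppose $N>1$ and let $\zeta=\exp(2\pi i/N)$. The automorphism $s\mapsto\zeta s$ acts on the invariant one-forms of the central fibre with eigenvalues $\zeta^{\epsilon},1,\ldots,1$, where $\epsilon\in\{1,N-1\}$. Put $\alpha=\epsilon/N$, and let $e\geq 1$ be the Pfaffian of $\omega$ on $\Lambda\cap\Pi$, where now $\Pi=(T-1)V$. If $N=1$ put $\alpha=0$ and $e=1$.

\begin{dfn}
The weight of $\Delta_i$ is $w_i=t_i+12\alpha_i/e_i$, and $\deg_w\Delta=\sum w_i\deg\Delta_i$.
\end{dfn}

\begin{rmk}
For $n=1$ the weight is the Euler number of the singular fibre. Sawon's good singular fibres have weight one.
\end{rmk}

Adjoining an $N$th root of a linear coordinate at each point of $\ell\cap\Delta$ gives a Galois cover $C\to\ell$, with group $H$, which is otherwise branched only at one point $\infty\notin\Delta$. The semi-stable models glue to a smooth variety $Z_C\to C$ with an action of $H$, and $Z_C/H$ is birational to $Z$. Let $\lambda$ be the Hodge line bundle of $Z_C\to C$, and write $\deg\lambda$ for its degree divided by $|H|$. This number is unaffected by further base change and by isogeny.

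\begin{lem}
\label{hodge}
We have $\deg\lambda=n+1-\sum\alpha_i\deg\Delta_i$.
\end{lem}

\begin{prf}
The bundle $f_*K_{Z/\ell}$ has degree $n+1$, and holomorphic volume forms on $Z$ are the same as invariant ones on $Z_C$, locally over $\ell$. Let $N>1$, and let $dz$ be a local generator of $\lambda$ with eigenvalue $\zeta^{\epsilon}$. The invariant volume forms are generated by $s^{N-1-\epsilon}ds\wedge dz$, a constant multiple of $y^{-\alpha}dy\wedge dz$.
\end{prf}

\section{The weighted degree}

We need the formula of Sawon, Lehn, and Ehrhard with the weights expressed through monodromy as above, so we include a proof. For reduced fibres in dimension six these values of the weights appear in~\cite[\S2.3]{fwz2}.

\begin{lem}
\label{chern}
We have $\int_Xc_2Y^{n-1}L^{n-1}=(n-1)!\,a^{n-1}d\,\deg_w\Delta$.
\end{lem}

\begin{prf}
Since $L^2=0$ on $Z$, the left hand side is $12(n-1)!$ times the coefficient of $m^{n-1}$ in $\chi(Z,mY)$. After replacing $Y$ by a multiple, choose a Cartier divisor $Y'$ on $Z_C/H$ which agrees with $Y$ on the generic fibre.

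We first show that $\chi(Z_C/H,mY')$ has the same coefficient. Let $W$ be the functorial resolution of the graph of $Z\dashrightarrow Z_C/H$. Quotient singularities are rational, so both Euler characteristics can be computed on $W$. By transversality, the conormal bundle of $\ell$ locally gives $n-1$ commuting and pointwise independent vector fields on $Z$. They are regular on $Z_C/H$, so they lift to $W$. There they define a non-singular foliation $\OO(-L)^{\oplus(n-1)}\subset T_W$ of codimension two, which preserves every vertical divisor. Its normal bundle and the line bundles of vertical divisors thus have partial connections along the leaves. By Bott's vanishing theorem~\cite{bb}, all polynomials of degree three in their Chern classes vanish. In particular $\mathrm{td}_2(W)(Y-Y')=0$, as required.

We now compute $\chi(Z_C/H,mY')$ by averaging the holomorphic Lefschetz formula over $H$. The sheaf $\Omega^1_{Z_C/C}(\log)$ is pulled back from $C$, and its quotient by $\Omega^1_{Z_C/C}$ has rank one on the double loci of the fibres. So $c_1(Z_C)^2=0$, and $c_2(Z_C)$ is the class of the double loci. Over a point of $\ell\cap\Delta$ there are $|H|/N$ fibres, each with $Ntr$ double loci. The identity of $H$ therefore contributes $a^{n-1}dt/12$ to our coefficient at this point. The fibres over $\infty$ are abelian varieties with trivial normal bundle, and contribute only to $m^n$.

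There remain the automorphisms $s\mapsto\zeta^js$ with $0<j<N$. These have no fixed point on a double locus. For there $N=2$, and at a fixed point the involution would be trivial along the double locus and preserve $ds\wedge dz$. It would then act as $\pm1$ on the normal plane and preserve the Hessian of $s$, whereas $s\mapsto-s$.

The fixed locus is thus a compact subgroup of the N{\'e}ron fibre of dimension $n-1$, with normal eigenvalues $\zeta^j$ and $\zeta^{j\epsilon}$. Specialization identifies $(V_{\R}/\Lambda)^{T^N}$ with the maximal compact subgroup of the N{\'e}ron fibre. So the fixed locus is homologous to the kernel of
$$T^j-1:V_{\R}/\Lambda\longrightarrow\Pi_{\R}/(\Lambda\cap\Pi)$$
in a nearby fibre. This kernel has class $|1-\zeta^j|^2\omega_{\Pi}/e$, where $\omega=\omega_{\Pi}+\omega_{\Pi^{\perp}}$, and $\int_F\omega_{\Pi}\omega^{n-1}=(n-1)!\,d$. The contribution of these automorphisms is therefore
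$$\frac{a^{n-1}d}{Ne}\sum_{j=1}^{N-1}\frac{|1-\zeta^j|^2}{(1-\zeta^{-j})(1-\zeta^{-j\epsilon})}=\frac{a^{n-1}d\,\alpha}{e},$$
because the summand is $1$ if $\epsilon=N-1$ and $-\zeta^j$ if $\epsilon=1$.
\end{prf}

Section 3 of~\cite{sawon} shows, without using any hypothesis on singular fibres, that
$$\left(\int_Xc_2Y^{n-1}L^{n-1}\right)^n=\frac{24^n(n!)^2}{n^n}\sqrt{\hat A}[X]\left(\int_XY^nL^n\right)^{n-1}.$$
As $\int_XY^nL^n=n!\,a^nd$, Lemma~\ref{chern} gives
\begin{equation}
\label{formula}
\deg_w\Delta=24\left(\frac{n!\sqrt{\hat A}[X]}{d}\right)^{\frac1n}.
\end{equation}

\section{The Beauville-Bogomolov form on a covering}

\begin{lem}
\label{origin}
Over $U$ there is a finite {\'e}tale Lagrangian multi-section of $f$ such that $Y$ is symmetric, on each fibre, about each point of the multi-section.
\end{lem}

\begin{prf}
Let $\iota_x$ be the reflection of a smooth fibre in its point $x$. Then $x\mapsto\iota_x^*Y-Y$ is a finite {\'e}tale map $\phi$ from $f^{-1}(U)$ to the relative $\mathrm{Pic}^0$. Its sheets differ by fibrewise translations, which change $\sigma$ only by forms pulled back from $U$, so the trace $\sigma_0=\phi_*\sigma$ is non-zero. Traces and pullbacks of regular forms are regular on smooth projective models. Hence $\phi^*\sigma_0$ is a non-zero multiple of $\sigma$. Moreover $\sigma_0$ vanishes on the zero section, which is rational. Take $\phi^{-1}(0)$.
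\end{prf}

A {\em polarized lattice} $(\Lambda',\omega')$ will mean a lattice of full rank in $V$, together with a positive rational multiple of $\omega$ which is integral on it. It need not be monodromy invariant. Choose a finite {\'e}tale Galois cover of $U$ which splits the multi-section, and whose monodromy lies in a sufficiently deep congruence subgroup of $\mathrm{Sp}(\Lambda')$. Let $\pi:B\to\PP^n$ be the normalization of $\PP^n$ in this cover. For a divisor $\Gamma$ on $B$ put $\deg\Gamma=\deg(\pi_*\Gamma)/\deg\pi$.

The abelian scheme with lattice $\Lambda'$ has a semi-stable model $A\to B^{\circ}$, where $B^{\circ}\subset B$ is smooth with complement of codimension at least two. We shall shrink $B^{\circ}$ freely, subject to this condition. Taking a sheet of the multi-section as origin and composing with an isogeny, we get a generically finite morphism $\rho:\bar A\to X$ from a smooth projective model of $A$ over $B$. The form $\rho^*\sigma$ is regular on every such model, and we denote it again by $\sigma$. The origin is Lagrangian, so in action-angle coordinates $\sigma$ is a constant multiple of the canonical form of the cotangent bundle. In particular
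\begin{equation}
\label{three}
[3]^*\sigma=3\sigma.
\end{equation}

For a cycle $S$ of codimension two, and for divisors $D$ and $D'$ on $A$, put
$$I(S)=c\int_{S}(\sigma\bar\sigma)^{n-1},\qquad\langle D,D'\rangle=I(D\cdot D'),$$
where $c>0$ will be fixed in a moment.

\begin{lem}
\label{form}
The function $I$ is non-negative on effective cycles, descends to $\mathrm{CH}^2(A)$, and is unchanged by shrinking $B^{\circ}$.

Suppose that the restriction of a divisor $\Theta$ to the generic fibre has class $\omega'$ and is symmetric up to torsion. Choose $c$ so that $\langle\Theta,L\rangle=1$. If $F_{\Gamma}$ is the pullback of a divisor $\Gamma$ on $B^{\circ}$, then $\langle\Theta,F_{\Gamma}\rangle=\deg\Gamma$, and $\langle D,F_{\Gamma}\rangle=0$ for every vertical divisor $D$.
\end{lem}

\begin{prf}
On a subvariety of dimension $2n-2$ the form $\sigma^{n-1}$ is a holomorphic form of top degree. This degree is even, so $I\geq 0$. Suppose a subvariety of a smooth compactification of $A$ has image of dimension at most $n-2$ in $B$. Its fibres over $B$ are isotropic, since they map to fibres of $f$. So $\sigma$ has rank at most $2n-4$ on it, and $\sigma^{n-1}$ vanishes there. The first assertion follows from the localization sequence for Chow groups.

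If $D$ is vertical, move $\Gamma$ by a linear equivalence and shrink $B^{\circ}$ to make $D$ and $F_{\Gamma}$ disjoint. Finally, $\Theta$ is $\Q$-linearly equivalent to a positive multiple of $\rho^*Y$ plus a vertical divisor. By the projection formula, $\langle\Theta,F_{\Gamma}\rangle$ is a fixed positive multiple of $\deg\Gamma\int_XYL(\sigma\bar\sigma)^{n-1}$, and the last integral is positive.
\end{prf}

\section{The square of a theta divisor}

A symplectic basis of $(V,\omega')$ gives a period matrix $\tau$ and fibre coordinates $z$ over the universal cover of $U$. A {\em theta series of rank $k$} is a function
$$\vartheta(z,\tau)=\sum_{m_1,\ldots,m_k\in\Q^n}\varphi(m_1,\ldots,m_k)\exp\Big(\pi i\sum_jm_j^{\top}\tau m_j+2\pi i\,m_1^{\top}z\Big),$$
where $\varphi$ is supported on a lattice and periodic under a sublattice of finite index. We require that $\vartheta$ not vanish on the general fibre, and that it transform under $\Lambda'$ by the usual factor of automorphy for $\omega'$, up to roots of unity. The classical theta functions, which span the sections of a symmetric line bundle of class $\omega'$ on every fibre, are the case $k=1$.

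We recall the transformation law~\cite{tata}. A rational change of symplectic basis turns $\vartheta$ into another such series, multiplied by the exponential of a quadratic form in $z$ and by the factor of automorphy of $\lambda^{k/2}$. On a congruence subgroup the series is reproduced up to sign. Thus, for a suitable cover $B$, the zeros of $\vartheta$ define a divisor on the generic fibre of $A$, and a power of
$$R=\vartheta(3z)/\vartheta(z)^9$$
is a rational section of the corresponding power of $\lambda^{-4k}$. These objects are algebraic, being pulled back from the universal family over a Siegel modular variety. Let $\Theta$ and $\Theta_3$ be the closures in $A$ of the divisors of $\vartheta(z)$ and $\vartheta(3z)$ on the generic fibre.

To each prime divisor $\Gamma\subset B$, with local equation $s$, we attach a number $\gamma_{\Gamma}\geq 0$. If $A$ has good reduction along $\Gamma$, it is twice the order of vanishing of $\vartheta$ along $F_{\Gamma}$.

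Otherwise the monodromy around $\Gamma$ is a transvection, with primitive vector $v\in\Lambda'$ and coefficient $t=t_{\Gamma}$ with respect to $\omega'$. Choose the basis so that $v$ is the period $z_1\mapsto z_1+1$. Then $\tau_{11}-\frac{t}{2\pi i}\log s$ and the other entries of $\tau$ are holomorphic, and $dz_1\wedge\cdots\wedge dz_n$ generates $\lambda$. Put $u=\exp(2\pi iz_1)$. The components $F_x$ of $F_{\Gamma}$ are indexed by $x\in\Z/tr\Z$, the function $u/s^x$ being a unit at the general point of $F_x$. Expand
$$\vartheta=\sum_{j\in j_0+\Z}\vartheta_j\,u^j,$$
and let $\nu_j$ be the order of $\vartheta_j$ in $s$. From the series we see that
\begin{equation}
\label{order}
\nu_j\geq tj^2/2.
\end{equation}
Define
$$\psi(x)=\min_j(\nu_j+jx),\qquad g(x)=\psi(x)+\frac{x^2}{2t},\qquad\gamma_{\Gamma}=\gamma(g)=\mean\big(2g+t(g')^2\big).$$
Here $\psi(x)$ is the order of $\vartheta$ along $F_x$, and $g(x)$ is the order of the invariant norm $|\vartheta|\exp(-\pi\,\mathrm{Im}z^{\top}(\mathrm{Im}\tau)^{-1}\mathrm{Im}z)$. So $g$ does not depend on the basis, and it has period $tr$. The mean is taken over a period.

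\begin{lem}
\label{square}
We have $\langle\Theta,\Theta\rangle=k\deg\lambda-\sum_{\Gamma}\gamma_{\Gamma}\deg\Gamma$.
\end{lem}

\begin{prf}
The corners of $\psi$ are rational, and they are rescaled by ramified base change. We may therefore take $B$ so large that the corners of $\psi(x)$ and $\psi(3x)$ are integers, for every $\Gamma$. Near the double locus $F_x\cap F_{x+1}$ a single term of the expansion then dominates, so neither $\Theta$ nor $\Theta_3$ contains a double locus.

Multiplication by $3$ acts on $(u,s)$ as $(u^3,s)$, and is resolved by subdividing the fan. Every vertical divisor of the resulting model maps onto a component or a double locus, both under the blow-down and under $[3]$. Hence $[3]^*\Theta$ is the total transform of $\Theta_3$. As $[3]$ has degree $3^{2n}$, Equation~(\ref{three}) gives
\begin{equation}
\label{nine}
\langle\Theta_3,\Theta_3\rangle=3^{2n}3^{-(2n-2)}\langle\Theta,\Theta\rangle=9\langle\Theta,\Theta\rangle.
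\end{equation}

Next, $F_x$ is a $\PP^1$-bundle over a family $A'\to\Gamma$ of abelian varieties, and $\sigma^{n-1}|_{F_x}$ is pulled back from $A'$. Adjacent components meet along sections. So all sections of all the $F_x$ have the same value $I_0$ of $I$. For a horizontal divisor $D$, the number $\langle F_x,D\rangle$ is $I_0$ times the degree of $D$ on a ruling. For $D=\Theta$ this degree is the drop in slope of $\psi$ at $x$. These drops add up to $r$ over a period, so Lemma~\ref{form} gives
\begin{equation}
\label{section}
I_0=\deg\Gamma/r.
\end{equation}
Write $g_3(x)=g(3x)$ and read second derivatives as measures. For a continuous function $p$ of period $tr$ we obtain
\begin{align*}
\Big\langle\sum_xp(x)F_x,\Theta\Big\rangle&=\deg\Gamma\cdot\mean\big(p\,(1-tg'')\big),\\
\Big\langle\sum_xp(x)F_x,\Theta_3\Big\rangle&=\deg\Gamma\cdot\mean\big(p\,(9-tg_3'')\big).
\end{align*}

The divisor of $R$ gives a relation
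\begin{equation}
\label{relation}
\Theta_3-9\Theta+\sum_{\Gamma}D_{\Gamma}\sim_{\Q}-4k\lambda
\end{equation}
with $D_{\Gamma}$ supported over $\Gamma$. In the degenerate case $D_{\Gamma}$ has multiplicities $\psi(3x)-9\psi(x)=g_3(x)-9g(x)$. Integrating by parts,
\begin{align*}
\langle D_{\Gamma},\Theta_3+9\Theta\rangle&=\deg\Gamma\cdot\mean\big((g_3-9g)(18-tg_3''-9tg'')\big)\\
&=\deg\Gamma\cdot\mean\big(-144g+t(g_3')^2-81t(g')^2\big)=-72\gamma_{\Gamma}\deg\Gamma.
\end{align*}
In the case of good reduction $D_{\Gamma}=-4\gamma_{\Gamma}F_{\Gamma}$, and the answer is the same. Pairing~(\ref{relation}) with $\Theta_3+9\Theta$, and using~(\ref{nine}) and Lemma~\ref{form}, we find
$$-72\langle\Theta,\Theta\rangle-72\sum\gamma_{\Gamma}\deg\Gamma=-72k\deg\lambda.$$
\end{prf}

\begin{lem}
\label{monotone}
Let $g_0\leq g$ be a continuous, piecewise quadratic function with rational period and $tg_0''\leq 1$. Then $\gamma(g)\geq\gamma(g_0)$. In particular $\gamma_{\Gamma}\geq t_{\Gamma}/6$.
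\end{lem}

\begin{prf}
As $\psi$ is concave we have $tg''\leq 1$, so
$$\gamma(g)-\gamma(g_0)=\mean\big((g-g_0)(2-tg''-tg_0'')\big)\geq 0.$$
By~(\ref{order}) we may take $g_0(x)=\frac t2\|x/t+j_0\|^2$, where $\|\cdot\|$ is the distance to the nearest integer. Then $\gamma(g_0)=t/12+t/12$.
\end{prf}

\begin{lem}
\label{minus_two}
If $\Theta$ is reduced then $\Theta\cdot(\Theta+2L)$ is represented by an effective cycle, and hence $\langle\Theta,\Theta\rangle\geq-2$.
\end{lem}

\begin{prf}
A section of $\Omega^1_{\PP^n}(2)$ gives a vertical vector field $\xi$ on $A$ with values in $\OO(2L)$, as in Section 2. Applying $\xi$ to local equations of $\Theta$ gives a section of $\OO_{\Theta}(\Theta+2L)$. Since $\Omega^1_{\PP^n}(2)$ is globally generated, these fields span the tangent bundle of a smooth fibre. All components of $\Theta$ are reduced and horizontal, so for general $\xi$ the section vanishes identically on none of them.
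\end{prf}

\section{Principal and non-principal polarizations}

In this section $(\Lambda',\omega')=(\Lambda,\omega)$, and $\vartheta$ is a general linear combination, with constant coefficients, of the $d$ classical theta functions. Put
$$E=\sum_{e_i=1}\alpha_i\deg\Delta_i.$$

\begin{lem}
\label{gain}
We have $\langle\Theta,\Theta\rangle\geq E-2$ if $d=1$, and $\langle\Theta,\Theta\rangle\geq E$ if $d>1$.
\end{lem}

\begin{prf}
If $d=1$ then $\Theta$ is reduced. Let $\Sigma$ be the cycle $\vartheta=\xi\vartheta=0$ of Lemma~\ref{minus_two}, so that $I(\Sigma)=\langle\Theta,\Theta\rangle+2$.

Suppose $d>1$. On the geometric generic fibre all line bundles of class $\omega$ are translates of one another. The class of their fixed part is therefore monodromy invariant, and so is an integer multiple of $\omega$. It can only be $0$ or $\omega$, and the second is impossible because a fixed divisor has $h^0=1$. So a second general combination $\tilde\vartheta$ defines a divisor having no component in common with $\Theta$. It is linearly equivalent to $\Theta$, as $\vartheta$ and $\tilde\vartheta$ have the same orders along vertical divisors. Let $\Sigma$ be the intersection of the two divisors, so that $I(\Sigma)=\langle\Theta,\Theta\rangle$.

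In both cases $\Sigma$ is effective, and we must show that $I(\Sigma)\geq E$. Let $\Gamma$ lie over a component $\Delta_i$ with $N>1$ and $e=1$, and let $M$ be the ramification index. Since $\sum_{\Gamma}M\deg\Gamma=\deg\Delta_i$, it is enough to find a component $S$ of $\Sigma$ over $\Gamma$, of multiplicity at least $\alpha M$, with $I(S)=\deg\Gamma$.

As $e=1$, the lattice $\Lambda\cap\Pi$ is an orthogonal summand of $\Lambda$. In a basis adapted to this splitting, write $z=(z_1,z')$ and
$$\tau=\begin{pmatrix}\tau_1&\mu^{\top}\\ \mu&\tau'\end{pmatrix}.$$
Then
$$\vartheta=\sum_{m\in\Q^{n-1}}\varphi(m)\exp\big(\pi i\,m^{\top}\tau'm+2\pi i\,m^{\top}z'\big)\,\theta(z_1+m^{\top}\mu,\tau_1),$$
where $\theta$ is one of Jacobi's four theta functions, with its zero at a half period $h$. The same holds for $\tilde\vartheta$, with the same $\theta$.

Let $y$ be a local equation of $\Delta_i$. The monodromy $T$ acts only on the first summand, so it multiplies $z_1$, $\mu$, and $dz_1\wedge\cdots\wedge dz_n$ by one and the same function of $\tau_1$. The value of this function at $y=0$ is $\zeta^{\epsilon}$. Now $\mu$ and $\xi(z_1)$ are holomorphic in $y^{1/N}$, and $\xi$ is invariant. It follows that both are divisible by $y^{\alpha}$. Hence $\vartheta$, $\tilde\vartheta$, and $\xi\vartheta$ all lie in the ideal
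$$(z_1-h,\;y^{\alpha}).$$
When $t>0$, we first divide by the leading monomial of $\theta$ on the component $F_x$ which meets $z_1=h$. Thus the subvariety $S\subset F_{\Gamma}$ given by $z_1=h$ has multiplicity at least $\alpha M$ in $\Sigma$.

If $t>0$ then $r=1$ and $S$ is a section of $F_x$, so $I(S)=\deg\Gamma$ by~(\ref{section}). If $t=0$, the fibres over $\Gamma$ are products of an elliptic curve and an abelian variety $A'$, and $\Theta\cap F_{\Gamma}$ is $S$ plus a divisor pulled back from the family of the $A'$. Since the fibres are isotropic, $\sigma^{n-1}|_{F_{\Gamma}}$ is locally the product of a volume form on $\Gamma$ and an $(n-1)$-form on the fibres. The latter is invariant under $T$, so it comes from $A'$. Hence $\sigma^{n-1}$ vanishes on the second part of $\Theta\cap F_{\Gamma}$, and $I(S)=\langle\Theta,F_{\Gamma}\rangle=\deg\Gamma$.
\end{prf}

\begin{thm}
\label{main}
Let $X\to\PP^n$ be any Lagrangian fibration on an irreducible holomorphic symplectic manifold. Let $(d_1,\ldots,d_n)$ be the type of the primitive polarization of its fibres, and $d=d_1\cdots d_n$. Then
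$$\deg_w\Delta=24\left(\frac{n!\sqrt{\hat A}[X]}{d}\right)^{\frac1n}\leq\begin{cases}6(n+3)&\text{if }d=1,\\ 6(n+1)&\text{if }d>1.\end{cases}$$
\end{thm}

\begin{prf}
The equality is~(\ref{formula}). If $\Gamma$ lies over $\Delta_i$ with ramification index $M$, then $t_{\Gamma}=Mt_i$. Lemmas~\ref{hodge}, \ref{square}, and~\ref{monotone} therefore give
$$\langle\Theta,\Theta\rangle\leq n+1-\sum_i\Big(\frac{t_i}{6}+\alpha_i\Big)\deg\Delta_i.$$
Since $12\alpha_i/e_i\leq 6\alpha_i$ whenever $e_i\geq 2$, we obtain
$$\deg_w\Delta\leq\sum_i(t_i+6\alpha_i)\deg\Delta_i+6E\leq 6(n+1)+6\big(E-\langle\Theta,\Theta\rangle\big).$$
Now apply Lemma~\ref{gain}.
\end{prf}

\begin{exm}
By Sections 5 and 7 of~\cite{sawon}, the Beauville-Mukai system has $d=1$ and degree $6(n+3)$, while Debarre's fibration on the generalized Kummer variety has $d=n+1$ and degree $6(n+1)$ for $n\geq 2$. So neither bound can be lowered in any of these dimensions.
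\end{exm}

\section{The unweighted degree}

To count components of small weight we vary the lattice and the theta series. Fix a loop around each $\Delta_i$. For a theta series $\vartheta$ put $\gamma_i(\vartheta)=\gamma_{\Gamma}/M$, where $\Gamma$ is the divisor over $\Delta_i$ selected by this loop and $M$ is its ramification index. This does not depend on the cover. The other divisors over $\Delta_i$ give the numbers $\gamma_i$ of the monodromy translates of $\vartheta$.

\begin{lem}
\label{average}
Consider a non-empty finite collection of theta series of rank $k$, each with its polarized lattice and each with reduced divisor. Suppose that monodromy permutes the collection, up to scalars. If $\bar\gamma_i$ is the average of $\gamma_i$ over the collection, then
$$\sum_i(\bar\gamma_i+k\alpha_i)\deg\Delta_i\leq k(n+1)+2.$$
\end{lem}

\begin{prf}
We may assume that there is one orbit. As $B$ is Galois, the divisors over $\Delta_i$ satisfy $\sum\gamma_{\Gamma}\deg\Gamma=\bar\gamma_i\deg\Delta_i$. The remaining $\gamma_{\Gamma}$ are non-negative. Combine Lemmas~\ref{hodge}, \ref{square}, and~\ref{minus_two}.
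\end{prf}

For a prime $p$, let $n_p$ be the number of $d_j$ in which $p$ occurs to an odd power.

\begin{thm}
\label{reduced}
Every Lagrangian fibration $X\to\PP^n$ satisfies
$$\deg\Delta\leq\frac{24}{5}(2n+3).$$
Moreover $\deg\Delta\leq 6(n+3)$ if $\Delta$ is irreducible, or if $\min(n_p,n-n_p)\leq 1$ for every prime $p$. The last condition holds whenever $n\leq 3$, and whenever the polarization has type $(1,\ldots,1,d)$.
\end{thm}

\begin{prf}
A component with $N>1$ has $\alpha_i\geq 1/6$. By Lemma~\ref{average} it is therefore enough to treat the components with unipotent monodromy. For these we must arrange that $\bar\gamma_i\geq 1/6$ with $k=1$ to get the second bound, and that $\bar\gamma_i\geq 5/12$, at least in a limit, with $k=4$ to get the first. Note that for such a component, and any invariant polarized lattice, $\kappa=tr$ is a positive integer by~(\ref{transvection}).

{\em Irreducible discriminant.} Let $\Lambda'$ be spanned by the monodromy orbit of $v$. By semisimplicity its rational span has an invariant complement. All conjugates of $T-1$ vanish on this complement, so it is the orthogonal complement. As $\omega$ is the only invariant two-form up to scale, the complement is zero. The form $\omega'=t\omega$ is integral on $\Lambda'$, and $T$ has coefficient one for $(\Lambda',\omega')$. A general classical theta function of this lattice has reduced divisor, and Lemma~\ref{monotone} gives $\bar\gamma_i\geq 1/6$ for its orbit.

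{\em Reduction of the lattice.} Let $\Lambda^{\vee}\subset V$ be the dual lattice. Replacing $\Lambda$ by the invariant lattice $\Lambda+p^{-1}(\Lambda\cap p^2\Lambda^{\vee})$ removes a factor $p^2$ from every $d_j$ divisible by $p^2$. So we may assume that $\Lambda^{\vee}/\Lambda\cong\bigoplus_p(\Z/p)^{2n_p}$. Multiplying $\omega$ by $p$ beforehand replaces $n_p$ by $n-n_p$. From now on $v$, $t$, and $r$ refer to the new lattice.

{\em The condition on the type.} Here we can arrange that $n_p\leq 1$ for all $p$. The unimodular lattices containing $\Lambda$ then correspond to choices of a line in each summand $(\Z/p)^2$. We take all of these lattices, with all their theta functions of half-integral characteristic. If $p$ divides $r$, then $v/p$ spans one of the $p+1$ lines. Choosing that line multiplies $t$ by $p^2$, and the other lines leave $t$ unchanged, so on average $t$ is multiplied by $p$. The average coefficient is thus $tr\geq 1$, and $\bar\gamma_i\geq 1/6$.

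{\em The general case.} Let $m$ be the exponent of $\Lambda^{\vee}/\Lambda$, which is square-free. By the four squares theorem there is an integral $4\times4$ matrix $Q$ with $Q^{\top}Q=m$. Give $V\otimes\Q^4$ the product of $\omega$ and the Euclidean form, and consider the invariant lattice
$$\Lambda^{\sharp}=\Lambda\otimes\Z^4+m\Lambda^{\vee}\otimes Q^{-1}\Z^4.$$
For $p$ dividing $m$, write $\Lambda\otimes\Z_p=\Lambda_0\oplus\Lambda_1$ orthogonally, with $\omega$ unimodular on $\Lambda_0$ and $\omega/p$ unimodular on $\Lambda_1$. Then
$$\Lambda^{\sharp}\otimes\Z_p=(\Lambda_0\otimes\Z_p^4)\oplus(\Lambda_1\otimes Q^{-1}\Z_p^4).$$
It follows that $\Lambda^{\sharp}$ is unimodular.

For a large even integer $l$, take the theta functions of $\Lambda^{\sharp}$ with $l$-torsion characteristics and restrict them to $V\otimes(1,0,0,0)$. These are theta series of rank four for $(\Lambda,\omega)$, provided that they are non-zero. We keep those which define a reduced divisor on the general fibre; this collection is permuted by monodromy. On a fixed fibre, Kleiman's transversality theorem shows that the discarded characteristics lie in a proper subvariety of the abelian variety with lattice $\Lambda^{\sharp}$. Their proportion thus tends to zero as $l\to\infty$.

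Consider a unipotent component. The lattice $\{b\in\Q^4:v\otimes b\in\Lambda^{\sharp}\}$ agrees with $Q^{-1}\Z^4$ at the primes dividing $r$, and with $\Z^4$ at the others. So $r$ times the Euclidean form is unimodular on it. A definite unimodular lattice of rank four is standard, so there is an orthogonal basis $b_1,\ldots,b_4$ with $|b_j|^2=1/r$. On $\Lambda^{\sharp}$ the monodromy is then the product of the four transvections in the vectors $v\otimes b_j$, each with coefficient $\kappa=tr$. Write $(1,0,0,0)=\sum\beta_jb_j$, so that $\sum\beta_j^2=r$.

Extend the $v\otimes b_j$ to a symplectic basis of $\Lambda^{\sharp}$. Estimating the series term by term, as in~(\ref{order}), gives
$$g(x)\geq g_0(x)=\frac{\kappa}{2}\sum_{j=1}^4\Big\|\frac{\beta_jx}{\kappa}+c_j\Big\|^2,$$
where orders are measured in $y$, and $c_1,\ldots,c_4$ are the corresponding entries of the characteristic. We have $tg_0''\leq tr/\kappa=1$, so Lemma~\ref{monotone} applies. As $l\to\infty$ the vector $(c_j)$ becomes equidistributed in $(\R/\Z)^4$. The average of $\gamma(g_0)$ therefore tends to
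$$\frac{4\kappa}{12}+\frac{t}{12}\sum_j\beta_j^2=\frac{5\kappa}{12}\geq\frac{5}{12}.$$
In the limit Lemma~\ref{average} gives $\frac{5}{12}\deg\Delta\leq 4n+6$.
\end{prf}

\section{Four-folds}

For $n=2$, Equation~(\ref{formula}) and the relations among Chern and Betti numbers give
$$d\,(\deg_w\Delta)^2=1152\sqrt{\hat A}[X]=992-4b_2+b_3,$$
as in Section 8 of~\cite{sawon}. Guan~\cite{guan} proved that $b_2\leq 23$, so this number is at least $900$. Assuming good singular fibres, Sawon used Guan's results to obtain $\deg\Delta\leq 32$.

\begin{thm}
Every Lagrangian fibration $X\to\PP^2$ has $\deg\Delta\leq 30$. The polarization of its fibres is never of type $(1,2)$.
\end{thm}

\begin{prf}
The first statement is a case of Theorem~\ref{reduced}. If $d=2$, Theorem~\ref{main} would give $d\,(\deg_w\Delta)^2\leq 2\cdot 18^2<900$.
\end{prf}

\begin{rmk}
Two questions are left open. One is whether $\deg\Delta\leq 6(n+3)$ for all polarization types when $n\geq 4$. The other is whether equality always holds in Theorem~\ref{main}. Our method gives upper bounds only.
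\end{rmk}

\end{document}
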